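\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{center}
{\bf\LARGE Metric fluctuations of finite amplitude\\[2mm] and Hawking radiation in higher dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study a $D$-dimensional Vaidya black hole whose mass is an arbitrary smooth positive periodic function, without expanding in the amplitude. For every $D\ge4$, the mean area and the mean surface gravity $\bar\kappa$ of the event horizon decrease with the frequency $\omega$ between sharp bounds. The outgoing ray equation preserves the upper half-plane of the complex area. This yields an exact integral representation of the retarded time, with a kernel that depends only on $\bar\kappa$. For s-waves without backscattering, it follows that the late-time spectrum is nowhere below the Planck spectrum at temperature $\bar\kappa/2\pi$. The relative excess of the mean flux over the thermal flux obeys a bound that is independent of the amplitude, the profile and the dimension, and that decays like $e^{-2\pi\omega/\bar\kappa}$ up to a power. At large $D$ we sum the ray-tracing function to all orders in the amplitude. The radiation is then thermal at leading order, and we obtain its first nonthermal corrections in closed form, with a proof of the error estimates.
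\end{abstract}

\section{Introduction}

Hawking's calculation \cite{hawking} treats the black hole metric as fixed, although the metric is expected to fluctuate. York \cite{york} modeled the fluctuations classically, by an ingoing Vaidya metric with an oscillating mass. Barrab\`es, Frolov and Parentani \cite{bfp} solved the spherical version of this model in four dimensions, to second order in the amplitude $\mu_0$. They found a renormalized surface gravity, a modulated energy flux and sidebands in the spectrum. They later considered stochastic ensembles of such metrics \cite{bfp2}.

Han and Gwak \cite{hg} extended the model to $D$ dimensions. They obtained the horizon and its thermodynamic averages to order $\mu_0^2$. They also found the ray-tracing function $V(u)$ to that order at leading order of the large $D$ expansion \cite{est}, and left the flux and the spectrum open. Their later studies of anti-de Sitter and BTZ black holes \cite{hgads,hgbtz} also stop at order $\mu_0^2$. For other classes of four-dimensional Vaidya backgrounds, bounds on detector responses were recently given in \cite{alves}. To our knowledge, the periodic model has not been treated at finite amplitude in any $D\ge 4$, and its radiation has not been computed for $D>4$.

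In this work, we remove the restrictions to small amplitude and to a sinusoidal profile. We obtain four results.
\begin{enumerate}
\item The mean area and surface gravity are strictly decreasing in the frequency and obey the sharp bounds \eqref{eq:hbounds}. The relation $\delta\mathcal A/\mathcal A=\delta T_H/T_H$ of \cite{bfp,hg} fails at order $\mu_0^4$.
\item For every $D\geq4$, the function $V(u)$ has the exact form \eqref{eq:V}. Its late-time modulation is a positive measure smoothed by a universal kernel, equation \eqref{eq:kernel}.
\item The mean flux obeys the two-sided bound \eqref{eq:mainbound}, which depends only on $\omega/\bar\kappa$. The spectrum obeys the lower bound \eqref{eq:planck}.
\item At large $D$, the function $V(u)$, the flux and the spectrum are given to all orders in the amplitude by \eqref{eq:Vlarge} and \eqref{eq:Flarge}--\eqref{eq:Nlarge}.
\end{enumerate}
The first two results are statements about the geometry alone. Statements about radiation use the same approximation as \cite{bfp}, namely a massless s-wave without backscattering.

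The mathematical tools are classical: Koenigs linearization \cite{milnor}, Loewner-type flows \cite{bcd} and the theory of Pick functions \cite{donoghue,simon}. Exponentially small periodic corrections to linearizing maps are also familiar from hierarchical models \cite{dil}. The new step is to recognize that the Vaidya ray equation is such a flow in every dimension.

Section 2 reviews the model and the known results. Section 3 rewrites the ray equation and locates the horizon, and Section 4 treats its thermodynamics. Section 5 derives $V(u)$, and Section 6 the flux and spectrum. Section 7 takes the large $D$ limit, and Section 8 concludes. We set $c=G=\hbar=1$.

\section{Review of the model and of the second-order results}

The higher-dimensional Vaidya metric \cite{iv} is
\begin{align}
ds^2=-\Big(1-\frac{m(v)}{r^{D-3}}\Big)dv^2+2\,dv\,dr+r^2d\Omega_{D-2}^2 .
\end{align}
We use the abbreviations
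\begin{align}
n=D-3,\qquad \eps=\frac1{D-2},\qquad \alpha=1-\eps .
\end{align}
A static hole with $m=M$ has radius $R_H=M^{1/n}$ and surface gravity $\kappa=n/2R_H$. We put $t=\kappa v$ and take
\begin{align}
m(v)=M\,a(t)\,\vartheta(v),\qquad a>0,\qquad \av a=1 .
\end{align}
The step function $\vartheta$ describes formation by a null shell. The function $a$ is smooth, with period $P=2\pi/\Omega$, where $\Omega=\omega/\kappa$. Brackets denote the average over a period. The model of \cite{bfp,hg} is $a=1+\mu_0\sin\Omega t$, for which we allow every $0\le\mu_0<1$.

A radial ray that reaches $\mathcal J^+$ at retarded time $u$ left $\mathcal J^-$ at an advanced time $V(u)$. We measure both times in units of $1/\kappa$. Spacetime is flat inside the shell, so
\begin{align}\label{eq:match}
V=-2\kappa\, r|_{v=0}.
\end{align}

Let $r_H(v)$ be the event horizon. As in \cite{bfp,hg}, we define
\begin{align}
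\bar\kappa=\frac n2\Big\langle\frac{m}{r_H^{D-2}}\Big\rangle,\qquad k=\frac{\bar\kappa}{\kappa},\qquad \bar T_H=\frac{\bar\kappa}{2\pi}.
\end{align}
For the sinusoidal model, set $b=\mu_0/\sqrt{1+\Omega^2}$. The results of \cite{hg}, to order $\mu_0^2$, are
\begin{align}\label{eq:old1}
\frac{\delta\mathcal A}{\mathcal A}=\frac{\delta T_H}{T_H}=\frac{(D-2)\,b^2}{4(D-3)^2}
\end{align}
for the shifts of the mean area and temperature, and, at large $D$,
\begin{align}\label{eq:old2}
-V=n+\ln(1+e^{-u})+\frac{\mu_0\Omega}{(1+\Omega^2)(1+e^{-u})}-\frac{\mu_0^2\Omega^2}{2(1+\Omega^2)^2(1+e^{-u})^2}.
\end{align}
For $D=4$, the mean flux found in \cite{bfp} to the same order is
\begin{align}\label{eq:old3}
\bar F=\frac{\bar\kappa^2}{48\pi}\Big[1+\frac{\pi\Omega\,\mu_0^2}{e^{2\pi\Omega}-1}\Big].
\end{align}

\section{The fluctuating geometry in the area variable}

Outgoing radial rays satisfy $2\,dr/dv=1-m/r^n$. In terms of the normalized area $A=(r/R_H)^{D-2}$, this reads
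\begin{align}\label{eq:ray}
\alpha\dot A=A^\alpha-a(t),
\end{align}
where the dot is $d/dt$. It is convenient to consider \eqref{eq:ray} for all real $t$, although it describes physical rays only for $t>0$.

Let $a_-$ and $a_+$ be the minimum and maximum of $a$. The backward flow of \eqref{eq:ray} preserves the interval $[a_-^{1/\alpha},a_+^{1/\alpha}]$. Its period map therefore has a fixed point there, which gives a periodic solution $A_H(t)$. For any other solution, the excess area $w=A-A_H$ obeys
\begin{align}\label{eq:w}
\dot w=\frac{(A_H+w)^\alpha-A_H^\alpha}{\alpha}=w\,Q(A_H,w),\qquad Q(B,w)=\int_0^1\frac{ds}{(B+sw)^{\eps}} .
\end{align}
Since $Q>0$, the quantity $|w|$ grows at a rate bounded away from zero. Rays with $w>0$ escape to infinity, and rays with $w<0$ reach $r=0$ in finite time. Hence the periodic solution is unique and is the event horizon. The mass function enters \eqref{eq:w} only through $A_H$.

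\section{The event horizon and thermodynamics}

Put $h=A_H^\alpha=(r_H/R_H)^n$. Averaging \eqref{eq:ray}, and then averaging it after division by $A_H$, gives
\begin{align}\label{eq:sum}
\av h=1,\qquad k=\av{a/A_H}=\av{A_H^{-\eps}}=\av{h^{-1/n}},\qquad \frac{\bar{\mathcal A}}{\mathcal A}=\av{h^{1+1/n}} .
\end{align}
Both thermodynamic quantities are thus averages $\av{\Phi(h)}$ of a smooth function with $\Phi''>0$. We now show that every such average decreases with the frequency.

Fix a nonconstant profile $a(\varphi)$ as a function of the phase $\varphi=\Omega t$. The horizon then solves $\alpha\Omega\,\partial_\varphi A_H=A_H^\alpha-a$. Its linearized period map has multiplier $e^{kP}\ne1$, so $A_H$ depends smoothly on $\Omega$. Define $\hat A=A_H+\Omega\,\partial_\Omega A_H$, and introduce $s$ by $ds=A_H^{-\eps}d\varphi/\Omega$. Differentiating the horizon equation with respect to $\Omega$ gives $d\hat A/ds=\hat A-A_H$. The periodic solution is
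\begin{align}\label{eq:Ahat}
\hat A(s)=\int_0^\infty e^{-s'}A_H(s+s')\,ds' .
\end{align}
Let $\Psi$ be a strictly convex function with $\Psi'(A)=\Phi'(A^\alpha)$. Then
\begin{align}
\frac{d\av{\Phi(h)}}{d\Omega}=\frac{\alpha}{2\pi}\oint\Psi'(A_H)(\hat A-A_H)\,ds
\le\frac{\alpha}{2\pi}\oint\big[\Psi(\hat A)-\Psi(A_H)\big]ds<0 .
\end{align}
The last step is Jensen's inequality applied to \eqref{eq:Ahat}. It is strict because $A_H$ is not constant.

As $\Omega\to\infty$ we have $\partial_\varphi A_H=O(1/\Omega)$, so $h\to1$ by \eqref{eq:sum}. For $\Omega\to0$, we multiply the horizon equation by $h-a$ and integrate by parts. This gives $\av{(h-a)^2}=\alpha\Omega\av{A_H\partial_\varphi a}\to0$. Consequently
\begin{align}\label{eq:hbounds}
1<\frac{\bar T_H}{T_H}<\big\langle a^{-1/(D-3)}\big\rangle,\qquad
1<\frac{\bar{\mathcal A}}{\mathcal A}<\big\langle a^{(D-2)/(D-3)}\big\rangle .
\end{align}
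Each ratio falls strictly from its upper bound to its lower bound as $\Omega$ runs from $0$ to $\infty$.

We can also test the first equality in \eqref{eq:old1}. With $\eta=h-1$ and $\av\eta=0$, Taylor expansion of \eqref{eq:sum} gives
\begin{align}
\frac{\delta\mathcal A}{\mathcal A}-\frac{\delta T_H}{T_H}=\frac{(n+1)(n+2)}{6n^3}\av{\eta^3-\eta^4}+O(\eta^5).
\end{align}
In the sinusoidal model, the first two orders of $\eta$ satisfy
\begin{align}\label{eq:eta}
\eta_1=b\sin(\Omega t+\arctan\Omega),\qquad \eta_2-\dot\eta_2=\frac{1}{2n}\frac{d\eta_1^2}{dt}.
\end{align}
Hence $\av{\eta_1^4}=3b^4/8$ and $\av{\eta_1^2\eta_2}=-b^4\Omega^2/[4n(1+4\Omega^2)]$. All averages are even in $\mu_0$, so
\begin{align}
\frac{\delta\mathcal A}{\mathcal A}-\frac{\delta T_H}{T_H}=-\frac{(D-1)(D-2)\,b^4}{16(D-3)^3}\Big[1+\frac{2\Omega^2}{(D-3)(1+4\Omega^2)}\Big]+O(\mu_0^6).
\end{align}
The relation therefore fails at fourth order for every $D$ and $\Omega$.

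\section{Propagation of radial rays at finite amplitude}

We label each escaping ray in two ways, by its behavior near the horizon and by its retarded time, and then compare the labels.

Let $\Pi=\mathbb C\setminus(-\infty,0]$. Because $0<\alpha<1$, the right side of \eqref{eq:w} is holomorphic in $\Pi$ and near $w=0$. It is bounded by a constant times $|w|$, and its imaginary part has the sign of $\mathrm{Im}\,w$. The forward flow therefore exists on $\Pi$ for all times, is holomorphic, and preserves both the upper half-plane and the positive axis.

Let $G$ be the flow from $t=0$ to $t=P$, and define $K(t)=\int_0^tA_H^{-\eps}dt'$. Then $G(0)=0$ and $G'(0)=e^{K(P)}=e^{kP}>1$. By Koenigs' theorem \cite[\S8]{milnor}, the iterates $G^{l}(e^{-lkP}W)$ converge near $W=0$ to a holomorphic function $Y$ with
\begin{align}\label{eq:Y}
Y(W)=W+O(W^2),\qquad Y(e^{kP}W)=G(Y(W)).
\end{align}
The second relation extends $Y$ to $\Pi$. The extension preserves the upper half-plane and is an increasing bijection of $(0,\infty)$. Let $w(t;W)$ be the ray with $w(0)=Y(W)$. Then
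\begin{align}\label{eq:label}
w(t+P;W)=w(t;e^{kP}W),\qquad w(t;W)\,e^{-K(t)}\to W\quad(t\to-\infty),
\end{align}
where the first relation also defines complex rays at negative times.

Next let $\rho(w)$ be $2\kappa$ times the static tortoise coordinate at area $1+w$:
\begin{align}
\rho'(w)=\frac1{wQ(1,w)}=\frac{\alpha}{(1+w)^\alpha-1},\qquad \rho(w)=\ln(\alpha w)+o(1)\quad(w\to0).
\end{align}
The retarded time of a real ray is $u=\lim_{t\to\infty}[t-\rho(A-1)]$. The bracket has derivative $(a-1)/(A^\alpha-1)$. Here $a-1$ has a bounded primitive and $A$ eventually increases to infinity, so the limit exists by Dirichlet's test. Since $\rho'\to0$ at infinity, we may also write
\begin{align}\label{eq:u}
u(W)=\lim_{t\to\infty}\big[t-\rho(w(t;W))\big].
\end{align}
Equation \eqref{eq:label} now gives $u(e^{kP}W)=u(W)-P$. In terms of the variable $\theta$ defined by $W=e^{-k\theta}$, this says that $u-\theta$ has period $P$.

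To constrain this periodic function, consider the class $\mathcal P$ of real functions on $(0,\infty)$ that continue holomorphically to $\Pi$ and have nonnegative imaginary part in the upper half-plane. We use two standard facts \cite{donoghue,simon}. By Loewner's theorem, $\mathcal P$ is the class of operator monotone functions on $(0,\infty)$, so it is closed under pointwise limits. By the Nevanlinna representation, each $f\in\mathcal P$ satisfies
\begin{align}\label{eq:nev}
f'(W)=\beta+\int_{[0,\infty)}\frac{d\varrho(s)}{(W+s)^2},
\end{align}
with a unique constant $\beta\ge0$ and a unique positive measure $\varrho$.

For each $t>0$, the radius $2\kappa r(t;W)=n[A_H(t)+w(t;W)]^\eps$ belongs to $\mathcal P$. Indeed, $Y$, the flow and the power $\eps$ all preserve the upper half-plane. Moreover $d\rho/d(2\kappa r)\to1$ at large $r$, so
\begin{align}
u(1)-u(W)=\lim_{t\to\infty}2\kappa\,[r(t;W)-r(t;1)] .
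\end{align}
Therefore $-u\in\mathcal P$, and we apply \eqref{eq:nev} to $f=-u$.

The function $p(\theta)=du/d\theta=kWf'(W)$ is periodic and hence bounded. This forces $\beta=0$ and $\varrho(\{0\})=0$. The identity $f'(W)=e^{kP}f'(e^{kP}W)$ and the uniqueness of $\varrho$ show that $d\varrho(s)/s$ is invariant under $s\to e^{kP}s$. Substituting $s=e^{-k\theta'}$ and $d\sigma=d\varrho/s$, we obtain
\begin{align}\label{eq:kernel}
\boxed{\;p(\theta)=\frac{du}{d\theta}=\int_{-\infty}^{\infty}\frac k4\sech^2\frac{k(\theta-\theta')}{2}\;d\sigma(\theta').\;}
\end{align}
The measure $\sigma$ is positive and $P$-periodic. Its mass per period is $P$, because $\av p=1$ and the kernel has unit integral.

In particular $p>0$, so $u(\theta)$ has an analytic inverse $\theta(u)$, and $\theta(u)-u$ is periodic. The matching condition \eqref{eq:match} becomes
\begin{align}\label{eq:V}
V(u)=-(D-3)\Big[A_H(0)+Y\big(e^{-k\theta(u)}\big)\Big]^{1/(D-2)} .
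\end{align}
At late times this is a convergent power series in $e^{-k\theta(u)}$ with a nonzero linear term. The mean surface gravity is thus exactly the mean redshift exponent, as was observed to second order for $D=4$ in \cite{bfp}.

The dimension, the amplitude and the profile enter \eqref{eq:kernel} only through $k$ and $\sigma$. Write $p=\sum_jp_je^{ij\Omega\theta}$ and $\nu=\omega/\bar\kappa=\Omega/k$. The Fourier coefficients of $\sigma$ have modulus at most one, so the Fourier transform of the kernel gives
\begin{align}\label{eq:pj}
|p_j|\le S_j\equiv\frac{\pi j\nu}{\sinh\pi j\nu}.
\end{align}
A second estimate follows by keeping only $|\theta-\theta'|\le P/2$ in \eqref{eq:kernel}. Together they give
\begin{align}\label{eq:pstar}
p\ge p_*(\nu)\equiv\max\Big\{1-2\sum_{j\ge1}S_j,\ \frac{\pi}{2\nu}\sech^2\frac{\pi}{2\nu}\Big\}>0 .
\end{align}

\section{The energy flux and the spectrum}

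Consider the s-wave of a massless scalar field $\phi$, in its vacuum on $\mathcal J^-$, and neglect backscattering. The energy flux at $\mathcal J^+$ is then \cite{fd,bfp}
\begin{align}
F=-\frac{\kappa^2}{24\pi}\{V,u\},\qquad \{V,u\}=\frac{V'''}{V'}-\frac32\Big(\frac{V''}{V'}\Big)^2 .
\end{align}
By \eqref{eq:V} and the chain rule for the Schwarzian derivative, $\{V,u\}=\{W,u\}+O(e^{-2ku})$. Since $\{W,\theta\}=-k^2/2$, the late-time flux is the periodic function
\begin{align}\label{eq:F}
F_\infty=\frac{F_0}{p^2}\Big[1+\frac{2}{k^2}\Big(\frac{p''}{p}-\frac{3p'^2}{2p^2}\Big)\Big],\qquad F_0=\frac{\bar\kappa^2}{48\pi},
\end{align}
where primes on $p$ denote $d/d\theta$.

This flux is positive at every instant. To see this, put $M_l=\int d\varrho/(W+s)^l$. Then
\begin{align}
-\{W,u\}=\Big(\frac{dW}{du}\Big)^2\{u,W\}=6\Big(\frac{dW}{du}\Big)^2\,\frac{M_2M_4-M_3^2}{M_2^2}>0
\end{align}
by the Cauchy--Schwarz inequality, as $\varrho$ is not a single atom.

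To average over $u$, we use $du=p\,d\theta$, integrate the $p''$ term by parts, and use $\av p_\theta=1$. The mean flux $\bar F$ satisfies
\begin{align}\label{eq:Fbar}
\frac{\bar F}{F_0}-1=\Big\langle\frac{(p-1)^2}{p}+\frac{p'^2}{k^2p^3}\Big\rangle_\theta .
\end{align}
Parseval's identity, with \eqref{eq:pj}, \eqref{eq:pstar} and $p_*\le1$, now yields
\begin{align}\label{eq:mainbound}
\boxed{\;0\le\frac{48\pi\bar F}{\bar\kappa^2}-1\le\frac{2}{p_*(\nu)^3}\sum_{j\ge1}(1+j^2\nu^2)\Big(\frac{\pi j\nu}{\sinh\pi j\nu}\Big)^2,\qquad \nu=\frac{\omega}{\bar\kappa}.\;}
\end{align}
This holds for every $D\ge4$ and every positive periodic mass.

At large $\nu$ the upper bound is asymptotic to $8\pi^2\nu^4e^{-2\pi\nu}$, which has the same exponential factor as the perturbative result \eqref{eq:old3}. At $\nu=3$ it is already below $5\times10^{-5}$, however large the oscillation. In the same way, \eqref{eq:F} and \eqref{eq:pj} give $F_\infty/F_0=1+O(\nu^3e^{-\pi\nu})$ at large $\nu$, uniformly in time, profile and dimension. In the other direction, \eqref{eq:hbounds} and \eqref{eq:mainbound} show that every nonconstant profile radiates strictly more than the static hole of the same mean mass.

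We turn to the spectrum. The correlator of $\partial_u\phi$ on $\mathcal J^+$ is
\begin{align}
-\frac1{4\pi}\frac{V'(u_1)V'(u_2)}{[V(u_1)-V(u_2)-i0]^2}.
\end{align}
Replacing $V$ by $-W$ changes it by a smooth term of order $e^{-k(u_1+u_2)}$. The late-time state is therefore thermal with respect to $\theta$, with correlator
\begin{align}
\theta'(u_1)\,\theta'(u_2)\int_{-\infty}^\infty\frac{d\xi}{4\pi}\,\mathcal E(\xi)\,e^{i\xi[\theta(u_1)-\theta(u_2)]},\qquad \mathcal E(\xi)=\frac{\xi}{e^{2\pi\xi/k}-1}.
\end{align}
An outgoing mode of frequency $\lambda>0$, in units of $\kappa$, has the expansion
\begin{align}
e^{-i\lambda u(\theta)}=\sum_jC_j(\lambda)\,e^{-i(\lambda+j\Omega)\theta},\qquad C_j(\lambda)=\big\langle e^{-i\lambda(u-\theta)+ij\Omega\theta}\big\rangle_\theta .
\end{align}

Take a packet $f(u)=\int\hat f(\lambda)e^{-i\lambda u}d\lambda/2\pi$, with $\hat f$ supported in an interval of positive frequencies shorter than $\Omega$. Its annihilation operator $c=\int f^*\partial_u\phi\,du$ obeys $[c,c^\dagger]=\int\lambda|\hat f|^2d\lambda/4\pi$. Its expectation value in the late-time state is
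\begin{align}
\av{c^\dagger c}=\int\frac{d\xi}{4\pi}\,\mathcal E(\xi)\,\Big|\sum_j\hat f(\xi-j\Omega)\,C_j(\xi-j\Omega)\Big|^2 .
\end{align}
At most one term of the sum is nonzero at each $\xi$. Thus $\av{c^\dagger c}=\int\lambda|\hat f|^2\mathcal N(\lambda)\,d\lambda/4\pi$, with the occupation number
\begin{align}\label{eq:N}
\mathcal N(\lambda)=\frac1\lambda\sum_j|C_j(\lambda)|^2\,\mathcal E(\lambda+j\Omega).
\end{align}
This extends the sidebands of \cite{bfp} to all orders and all dimensions.

Parseval's identity gives $\sum_j|C_j|^2=1$ and $\sum_j|C_j|^2(\lambda+j\Omega)=\lambda\av p_\theta=\lambda$. The function $\mathcal E$ is strictly convex, because $x\coth x$ is. Jensen's inequality then gives
\begin{align}\label{eq:planck}
\mathcal N(\lambda)\ge\frac1{e^{2\pi\lambda/k}-1}\qquad\text{for every }\lambda>0 .
\end{align}
Equality at even one frequency requires a single nonzero $C_j$, and hence $p\equiv1$.

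For explicit calculations we need a formula for $u(W)$. Along a ray,
\begin{align}
\frac{d}{dt}[t-\rho(w)]&=1-\frac{Q(A_H,w)}{Q(1,w)}=\eps X(A_H,w),\\
X(B,w)&=\frac1{Q(1,w)}\int_1^BdB'\int_0^1\frac{ds}{(B'+sw)^{1+\eps}} .\label{eq:X}
\end{align}
As $t\to-\infty$, equation \eqref{eq:label} gives $t-\rho(w)=t-K(t)-\ln(\alpha W)+o(1)$. Also $t-K(t)=\eps\int_0^tX(A_H,0)\,dt'$. Integrating from $-\infty$ to $\infty$, we find the exact relation
\begin{align}\label{eq:exact}
u(W)=-\ln(\alpha W)+\eps\int_{-\infty}^\infty\big[X(A_H,w(t;W))-\vartheta(-t)X(A_H,0)\big]dt .
\end{align}

As a comparison with \cite{bfp}, we linearize \eqref{eq:exact} in $\mu_0$ at fixed $D$. This paragraph is ordinary perturbation theory without a remainder estimate, and no other result depends on it. With $y=(1+w)^\alpha$ and $\eta_1$ from \eqref{eq:eta}, we have $\eps X\simeq\eta_1\chi(y)$ along the static ray $t=u+\rho$, where
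\begin{align}
\chi(y)=\frac{1-y^{-1/n}}{y-1},\qquad \rho=\ln(y-1)+\int_1^y\frac{s^{1/n}-1}{s-1}\,ds .
\end{align}
Hence $p-1\simeq-\int_1^\infty\eta_1(u+\rho)\chi'(y)\,dy$, and \eqref{eq:Fbar} becomes
\begin{align}
\frac{\bar F}{F_0}\simeq1+\frac{\mu_0^2}{2}|Z_D|^2,\qquad Z_D=-\int_1^\infty\chi'(y)\,e^{i\Omega\rho}\,dy .
\end{align}
For $D=4$ we have $\chi=1/y$ and $\rho=x+\ln x$ with $x=y-1$. Rotating the contour to the imaginary axis and integrating by parts gives $Z_4=\Gamma(1+i\Omega)(-i\Omega)^{-i\Omega}$. Thus $|Z_4|^2=2\pi\Omega/(e^{2\pi\Omega}-1)$, in agreement with \eqref{eq:old3}.

\section{The large $D$ limit to all orders in the amplitude}

We now fix $a(t)$ and let $\eps\to0$. At $\eps=0$ equation \eqref{eq:ray} is linear. The same linear equation is known for two-dimensional black holes, see for example \cite{fz}. Its periodic solution is
\begin{align}
h_0(t)=\int_0^\infty e^{-s}a(t+s)\,ds .
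\end{align}
For $\eps>0$ we have $\dot A_H-A_H+a=\eps\dot A_H+A_H^\alpha-A_H=O(\eps)$. Hence $A_H=h_0+O(\eps)$ uniformly, and \eqref{eq:sum} gives
\begin{align}\label{eq:klarge}
k=1-\eps\av{\ln h_0}+O(\eps^2),\qquad \bar{\mathcal A}/\mathcal A=1+\eps\av{h_0\ln h_0}+O(\eps^2).
\end{align}

The retarded time needs more care, because each ray leaves the near-horizon zone on its way to $\mathcal J^+$. We claim that
\begin{align}
u(W)&=-\ln(\alpha W)+\eps J(W)+O(\eps^2),\label{eq:claim}\\
J(W)&=\int_{-\infty}^\infty\Big[\int_0^1\ln\frac{h_0+sWe^t}{1+sWe^t}\,ds-\vartheta(-t)\ln h_0\Big]dt,
\end{align}
uniformly on compact subsets of $\mathrm{Re}\,W>0$. Note that $J$ is the integral in \eqref{eq:exact} at $\eps=0$. In the proof, $\eps\le1/8$, and $C$ and $c$ are positive constants that depend only on $a$ and on the compact set.

We first control the rays. Since $\mathrm{Im}\,Q$ and $\mathrm{Im}\,w$ have opposite signs, $|\arg w|$ does not increase, and the ray stays in $\mathrm{Re}\,w>0$. In that half-plane $|B+sw|$ is comparable to $1+s|w|$, for $B$ in a fixed compact subset of $(0,\infty)$. Therefore
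\begin{align}\label{eq:Qb}
c\,(1+|w|)^{-\eps}\le\mathrm{Re}\,Q\le B^{-\eps},\qquad |Q(B,w)-B^{-\eps}|\le C\eps\ln(1+|w|).
\end{align}
The first bound shows that $|w|$ increases and that $|w|\le|W|e^{K(t)}$. We insert this and the second bound into
\[
\ln w=\ln W+K(t)+\int_{-\infty}^t\big[Q(A_H,w)-A_H^{-\eps}\big]dt' .
\]
Using $\dot K=1+O(\eps)$ and $\dot K\ge c$, we obtain
\begin{align}\label{eq:close}
|\ln w(t;W)-\ln W-t|\le C\eps(1+t^2).
\end{align}
This estimate uses only an upper bound on $|W|$.

We next control the integrand. The double integral in \eqref{eq:X} and its first derivatives with respect to $\eps$, $B$ and $\ln w$ are bounded by $C\ln^2(2+|w|)/(1+|w|)$. The same derivatives of $Q(1,w)$ are bounded by $C\ln(2+|w|)$. By \eqref{eq:Qb}, the function $X$ and these derivatives of $X$ are then bounded by $C(1+|w|)^{-1/2}$. For bounded $w$, the difference $X(B,w)-X(B,0)$ and the same derivatives of it are bounded by $C|w|$.

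Now split the integral in \eqref{eq:exact} at $|t|=t_1\equiv\eps^{-1/2}$.
\begin{itemize}
\item For $|t|\le t_1$, the ratio $|w|/e^t$ is bounded above and below by \eqref{eq:close}. By the mean value theorem, the integrand differs from that of $J$ by at most $C\eps(1+t^2)e^{-|t|/2}$.
\item For $t<-t_1$, both integrands are bounded by $Ce^{-c|t|}$.
\item For $t>t_1$, we use $dt=d\ln|w|/\mathrm{Re}\,Q\le C|w|^{1/8}d\ln|w|$. The tail is then at most $C|w(t_1)|^{-3/8}\le Ce^{-3t_1/8}$. The tail of $J$ is at most $Ce^{-t_1/2}$.
\end{itemize}
The total difference is $O(\eps)$. These bounds also show that the integral converges locally uniformly, so \eqref{eq:exact} continues holomorphically to $\mathrm{Re}\,W>0$. This proves \eqref{eq:claim}. By Cauchy's estimates, it may be differentiated any number of times with the same order of error.

It follows that $\theta=u+O(\eps)$ on one period, and so everywhere by periodicity. Together with \eqref{eq:close} at $t=0$, equation \eqref{eq:V} gives
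\begin{align}\label{eq:Vlarge}
-V(u)=D-3+\ln\big[h_0(0)+e^{-u}\big]+O(1/D),
\end{align}
uniformly for $u$ bounded below. In the sinusoidal model $h_0(0)=1+\mu_0\Omega/(1+\Omega^2)$, and \eqref{eq:old2} is the second-order Taylor polynomial of \eqref{eq:Vlarge}. At this order the fluctuations only shift $e^{-u}$ by a constant and leave the late-time radiation exactly thermal. Their effect on the radiation lies in the next order.

To evaluate that order, define
\begin{align}
\tau(t)=t-\ln h_0(t),\qquad \Sigma(\zeta)=1-\frac{\ln(1+\zeta)}{\zeta},\qquad g(\zeta)=\zeta\,\Sigma'(\zeta).
\end{align}
Since $\dot\tau=a/h_0>0$, we can regard $L=\ln h_0=t-\tau$ as a $P$-periodic function of $\tau$. With $x=-\ln W$, differentiation under the integral gives
\begin{align}\label{eq:dJ}
\frac{dJ}{dx}=\int_{-\infty}^\infty\big[\Sigma(e^{t-x})-\Sigma(e^{\tau(t)-x})\big]dt=\int_{-\infty}^\infty L(\tau)\,g(e^{\tau-x})\,d\tau .
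\end{align}
The second form follows by integrating both terms by parts. Another integration by parts, with the standard Mellin transform of $\ln(1+\zeta)$, gives
\begin{align}
\int_0^\infty\zeta^{iq-1}g(\zeta)\,d\zeta=\frac{\pi q}{(1-iq)\sinh\pi q}.
\end{align}
The Fourier coefficients of $L(\tau)$ follow from $dt=(1+L')d\tau$. They are $L_0=\av{\ln h_0}$ and, for $j\ne0$,
\begin{align}\label{eq:I}
L_j=\frac{I_j}{ij\Omega},\qquad I_j=\frac1P\int_0^Pe^{-ij\Omega t}\,h_0(t)^{ij\Omega}\,dt .
\end{align}

We have $p=k\,du/dx$ at $x=k\theta$. The constant term of order $\eps$ cancels by \eqref{eq:klarge}, leaving
\begin{align}\label{eq:plarge}
p(\theta)=1+\frac{\pi}{D-2}\sum_{j\ne0}\frac{I_j\,e^{ij\Omega\theta}}{(i+j\Omega)\sinh\pi j\Omega}+O(D^{-2}).
\end{align}
This holds uniformly in $\theta$, also after any fixed number of derivatives. Substitution in \eqref{eq:F} and \eqref{eq:Fbar} gives the instantaneous and mean fluxes:
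\begin{align}
F_\infty(u)&=\frac{\bar\kappa^2}{48\pi}\Big[1-\frac{2\pi}{D-2}\sum_{j\ne0}\frac{(j\Omega-i)\,I_j}{\sinh\pi j\Omega}\,e^{ij\Omega u}+O(D^{-2})\Big],\label{eq:Flarge}\\
\bar F&=\frac{\bar\kappa^2}{48\pi}\Big[1+\frac{2\pi^2}{(D-2)^2}\sum_{j\ge1}\frac{|I_j|^2}{\sinh^2\pi j\Omega}+O(D^{-3})\Big].
\end{align}
For $j\neq0$ we have $|C_j|^2=\lambda^2|p_j|^2/(j\Omega)^2+O(\eps^3)$. The errors are summable with weight $|j|$, because \eqref{eq:plarge} also controls derivatives. At fixed $\lambda$, the spectrum \eqref{eq:N} is therefore
\begin{align}\label{eq:Nlarge}
\mathcal N(\lambda)={}&\frac1{e^{2\pi\lambda/k}-1}+\frac{\pi^2\lambda}{(D-2)^2}\sum_{j\ge1}|I_j|^2\,\frac{\mathcal E(\lambda+j\Omega)+\mathcal E(\lambda-j\Omega)-2\mathcal E(\lambda)}{j^2\Omega^2(1+j^2\Omega^2)\sinh^2\pi j\Omega}\nonumber\\
&+O(D^{-3}).
\end{align}
If all the $I_j$ vanish, then $h_0$ is constant, and so is $a=h_0-\dot h_0$. Thus, for each nonconstant profile, the lower bounds in \eqref{eq:mainbound} and \eqref{eq:planck} are strict once $D$ is large enough.

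Finally, consider the sinusoidal model with any $\mu_0<1$. Here $h_0=1+b\sin(\Omega t+\arctan\Omega)$, and \eqref{eq:klarge} becomes
\begin{align}
\frac{\bar\kappa}{\kappa}=1+\frac1{D-2}\ln\frac{2}{1+\sqrt{1-b^2}}+O(D^{-2}).
\end{align}
Expanding $h_0^{ij\Omega}$ in its convergent binomial series and integrating term by term, we find for $j\ge1$
\begin{align}
I_j=\binom{ij\Omega}{j}\Big(\frac{\mu_0}{2(i+\Omega)}\Big)^{j}\,{}_2F_1\Big(\frac{j-ij\Omega}{2},\frac{j+1-ij\Omega}{2};j+1;b^2\Big),
\end{align}
and $I_{-j}=I_j^*$. This makes \eqref{eq:Flarge}--\eqref{eq:Nlarge} fully explicit.

\section{Conclusions}

We have analyzed the spherical fluctuating black hole of \cite{york,bfp,hg} for every $D\ge4$, every amplitude and every smooth positive periodic profile. The fluctuations always raise the mean area and temperature, and they do so less at higher frequency. The retarded time has the representation \eqref{eq:kernel}, which follows from the invariance of the upper half-plane under the ray flow. As a result, the late-time flux is positive and the spectrum is at least Planckian at temperature $\bar\kappa/2\pi$. Oscillations with $\omega\gg\bar\kappa$ change the flux only through $\bar\kappa$, up to exponentially small terms that are bounded independently of their amplitude. At large $D$ we summed the series begun in \cite{hg}. The flux is modulated at relative order $1/D$, while the mean flux and the spectrum depart from their thermal forms at order $1/D^2$.

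As in the earlier work, the geometry is prescribed and spherical, and the radiation formulas omit backscattering. They therefore describe the s-wave source and do not include greybody factors. We have not shown that the prefactor in \eqref{eq:mainbound} is optimal. We have also not excluded special nonconstant profiles with $p\equiv1$ at a given finite $D$. Whether the late-time flux determines the mass function is a natural next question.

\begin{thebibliography}{99}
\bibitem{hawking} S.~W. Hawking, \emph{Particle creation by black holes}, Commun. Math. Phys. {\bf 43} (1975) 199.
\bibitem{york} J.~W. York, Jr., \emph{Dynamical origin of black-hole radiance}, Phys. Rev. D {\bf 28} (1983) 2929.
\bibitem{bfp} C.~Barrab\`es, V.~Frolov and R.~Parentani, \emph{Metric fluctuation corrections to Hawking radiation}, Phys. Rev. D {\bf 59} (1999) 124010 [gr-qc/9812076].
\bibitem{bfp2} C.~Barrab\`es, V.~Frolov and R.~Parentani, \emph{Stochastically fluctuating black-hole geometry, Hawking radiation and the trans-Planckian problem}, Phys. Rev. D {\bf 62} (2000) 044020 [gr-qc/0001102].
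\bibitem{hg} H.~Han and B.~Gwak, \emph{Metric fluctuations in higher-dimensional black holes}, JHEP {\bf 08} (2023) 102 [arXiv:2306.10288].
\bibitem{est} R.~Emparan, R.~Suzuki and K.~Tanabe, \emph{The large $D$ limit of General Relativity}, JHEP {\bf 06} (2013) 009.
\bibitem{hgads} H.~Han and B.~Gwak, \emph{Effects of fluctuations in higher-dimensional AdS black holes}, arXiv:2312.16027.
\bibitem{hgbtz} H.~Han and B.~Gwak, \emph{Mass fluctuations in non-rotating BTZ black holes}, arXiv:2403.19315.
\bibitem{alves} F.~Dilho Alves, \emph{A generalization of the Fredenhagen--Haag derivation of Hawking radiation for a class of Vaidya space-times}, arXiv:2608.03066.
\bibitem{milnor} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.
\bibitem{bcd} F.~Bracci, M.~D. Contreras and S.~D\'iaz-Madrigal, \emph{Evolution families and the Loewner equation I: the unit disc}, J. Reine Angew. Math. {\bf 672} (2012) 1.
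\bibitem{donoghue} W.~F. Donoghue, Jr., \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.
\bibitem{simon} B.~Simon, \emph{Loewner's Theorem on Monotone Matrix Functions}, Springer, 2019.
\bibitem{dil} B.~Derrida, C.~Itzykson and J.~M. Luck, \emph{Oscillatory critical amplitudes in hierarchical models}, Commun. Math. Phys. {\bf 94} (1984) 115.
\bibitem{iv} B.~R. Iyer and C.~V. Vishveshwara, \emph{The Vaidya solution in higher dimensions}, Pramana {\bf 32} (1989) 749.
\bibitem{fd} S.~A. Fulling and P.~C.~W. Davies, \emph{Radiation from a moving mirror in two dimensional space-time: conformal anomaly}, Proc. R. Soc. Lond. A {\bf 348} (1976) 393.
\bibitem{fz} V.~P. Frolov and A.~Zelnikov, \emph{Two-dimensional black holes in the limiting curvature theory of gravity}, arXiv:2105.12808.
\end{thebibliography}

\end{document}
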